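\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[An averaged second derivative test]{An averaged second derivative
test, its converse, and a conjecture of Misiewicz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koldobsky's second derivative test gives three conditions which together
prevent a three-dimensional normed space from embedding isometrically in
$L_p$, $0<p\le2$. We replace them by one averaged condition, which requires
no smoothness and excludes all non-constant positive definite functions of
the norm. For norms with Dini continuous second derivatives the condition
is also necessary. The corresponding pointwise condition is sufficient for
$1\le p\le 2$, but for no $p<1$. We also disprove a conjecture of
Misiewicz: in every dimension $n\ge3$ there is a normed space which admits
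a non-constant positive definite function of the norm and embeds in no
$L_p$ with $0<p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

The question of which functions of a norm are positive definite goes back
to L\'evy \cite{Le} and Schoenberg \cite{Sc}. It makes sense for every
space $X=(\R^n,\|\cdot\|)$, $n\ge2$, in which $\|\cdot\|$ is a
\emph{gauge}: an even continuous function, homogeneous of degree 1 and
positive outside the origin. Let $\Phi(X)$ be the class of continuous
functions $f$ on $[0,\infty)$ such that $f(\|x\|)$ is positive definite.
This class is called \emph{trivial} if it consists of constants. The space
$X$ embeds (always isometrically) in $L_p$ if and only if
\begin{equation}\label{Lp}
\|x\|^p=\int_\Omega|(x,\xi)|^p\,d\mu(\xi)
\end{equation}
for a finite positive measure $\mu$ on the Euclidean unit sphere $\Omega$.
If this holds with $0<p\le2$, then $\exp(-r^p)\in\Phi(X)$.

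The second derivative test \cite[Theorem 1]{K97} (see also \cite{KL}) says
that a normed space with a normalized basis $e_1,e_2,e_3$ embeds in no
$L_p$, $0<p\le2$, under the following assumptions. Here $x=(x_1,x')$ and
$\partial_1=\partial/\partial x_1$.
\begin{itemize}
\item[(K1)] For each $x'\ne0$ the norm is a $C^2$ function of $x_1$ whose
first two derivatives vanish at $x_1=0$.
\item[(K2)] $\partial_1^2\|x\|$ is bounded on the set where $\|(0,x')\|=1$.
\item[(K3)] On this set, $\partial_1^2\|x\|\to0$ uniformly as $x_1\to0$.
\end{itemize}

A short computation shows what lies behind these assumptions. Following
\cite{KKYY}, we say that $X$ embeds in $L_0$ if
\begin{equation}\label{L0}
\ln\|x\|=\int_\Omega\ln|(x,\xi)|\,d\mu(\xi)+C,\qquad x\neq0,
\end{equation}
for an even probability measure $\mu$ and a constant $C$. Let $n=3$, and
let $S$ be the circle $\{x_1=0,\ x_2^2+x_3^2=1\}$. Averaging \eqref{L0}
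over $S$ and over a translate of $S$ gives
\begin{equation}\label{circle}
\Lambda(t):=\int_S\ln\frac{\|\theta+te_1\|}{\|\theta\|}\,d\theta
=2\pi\int_{\{|\xi'|<|t\xi_1|\}}
\operatorname{arcosh}\frac{|t\xi_1|}{|\xi'|}\,d\mu(\xi).
\end{equation}
So a norm which is flat in the direction $e_1$ along $S$ has a measure
$\mu$ with little mass near $\pm e_1$. This alone is no contradiction, for
every three-dimensional normed space embeds in $L_0$
\cite[Corollary 4.3]{KKYY}. We prove, however, that if $\Phi(X)$ is
non-trivial, then \eqref{L0} holds with $d\mu\ge c\,d\xi$ for some $c>0$.
In that case we say that $X$ \emph{embeds strictly} in $L_0$. This leads to
the following test, in which
$$D_t(\theta)=\|\theta+te_1\|+\|\theta-te_1\|-2\|\theta\|.$$

\begin{theorem}\label{test}
Let $X=(\R^3,\|\cdot\|)$ and suppose that $\Phi(X)$ is non-trivial. Then
there is $c>0$ such that $\Lambda(t)\ge ct^2$ for $|t|\le1$.
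In particular, if a normed space $X$ has a basis $e_1,e_2,e_3$ for which
\begin{equation}\label{flat}
\liminf_{t\to0}\frac1{t^2}\int_SD_t(\theta)\,d\theta=0,
\end{equation}
then $\Phi(X)$ is trivial, and $X$ embeds in no $L_p$ with $0<p\le2$.
\end{theorem}

By dominated convergence, (K1) and (K2) imply \eqref{flat}. Thus (K3) is
superfluous, and the conclusion extends from $\exp(-r^p)$ to all
non-constant functions.

Under a mild smoothness assumption the test has a converse. A
\emph{modulus} is a continuous, concave, non-decreasing function $\omega$
on $[0,\infty)$ vanishing exactly at zero. It is a \emph{Dini modulus} if
$\int_0^1\omega(t)\,dt/t<\infty$. A gauge is of class $C^{k,\omega}$ if it
is $C^k$ outside the origin, and its derivatives of order $k$ have modulus
of continuity $O(\omega)$ on compact subsets of $\R^n\setminus\{0\}$.

\begin{theorem}\label{converse}
Let $X=(\R^n,\|\cdot\|)$ have a gauge of class $C^{n-1,\omega}$, where
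$\omega$ is a Dini modulus.
\begin{itemize}
\item[(a)] $\Phi(X)$ is non-trivial if and only if $X$ embeds strictly in
$L_0$.
\item[(b)] If $n=3$ and the gauge is a norm, then $\Phi(X)$ is trivial if
and only if, in some basis, $\partial_1^2\|x\|=0$ at all points $x\ne0$
with $x_1=0$.
\item[(c)] If $\omega(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$, then
$\Phi(X)$ is non-trivial if and only if $X$ embeds in $L_p$ for some
$p\in(0,2]$.
\end{itemize}
\end{theorem}

Misiewicz \cite{M88} conjectured that the equivalence in (c) holds for all
gauges; see the account in \cite{K09}. The next theorem shows that the
assumptions on $\omega$ in Theorem \ref{converse} cannot be weakened at
all. In particular, the conjecture is false.

\begin{theorem}\label{example}
For every $n\ge2$ and every modulus $\omega$ there is a gauge of class
$C^{n-1,\omega}$ such that $X=(\R^n,\|\cdot\|)$ embeds strictly in $L_0$
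and
\begin{itemize}
\item[(a)] $\Phi(X)$ is non-trivial if and only if $\omega$ is a Dini
modulus;
\item[(b)] $X$ embeds in $L_p$ for some $p\in(0,2]$ if and only if
$\omega(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$.
\end{itemize}
For $n\ge3$ the gauge is a norm whose unit sphere has positive curvature.
In particular, if $\omega(t)=(\ln t)^{-2}$ near zero, then $\Phi(X)$ is
non-trivial, but $X$ embeds in no $L_p$ with $0<p\le2$.
\end{theorem}

It remains to ask whether (K2) can be discarded along with (K3). The answer
depends on $p$.

\begin{theorem}\label{pointwise}
{\rm(a)} A three-dimensional normed space in which $D_t(\theta)=o(t^2)$ for
every $\theta\in S$ embeds in no $L_p$ with $1\le p\le2$.

{\rm(b)} For every $p\in(0,1)$ there is a three-dimensional normed space
which satisfies {\rm(K1)} and embeds in $L_p$.
\end{theorem}

The four theorems are proved in Sections 2--5. In Section 6 we show that
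$\Phi(\ell_M^n)$, $n\ge3$, is trivial for every Orlicz function $M$ with
$\liminf_{t\to0}M(t)/t^2=0$.

\medskip
We end the introduction with some history. The relation between positive
definiteness and embedding in $L_p$ was established in \cite{BDK}.
Schoenberg's problem, which concerns the functions $\exp(-r^p)$ and the
spaces $\ell_q^n$ with $q>2$, was solved by Dor \cite{Do} for $p\ge1$, by
Misiewicz \cite{M89} for $q=\infty$, and by Koldobsky \cite{K91} for
$2<q<\infty$.

Zastavnyi \cite{Z92,Z93} and, independently, Lisitsky showed that the whole
class $\Phi(\ell_q^3)$ is trivial for these $q$. Zastavnyi's criterion
assumes that the function $x'\mapsto(\partial_1\ln\|\cdot\|)(1,x')$ is
integrable on $\R^2$. After the substitution $x'=\theta/s$, this reads
$$\int_S\int_0^\infty\big|\partial_s\ln\|\theta+se_1\|\big|\,
\frac{ds}{s^2}\,d\theta<\infty ,$$
which implies $\Lambda(t)=o(t^2)$. So Theorem \ref{test} contains this
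criterion as well.

Describing the gauges with non-trivial $\Phi(X)$ is a form of Eaton's
problem \cite{Ea} on multidimensional versions of random variables.
Lisitsky \cite{Li} introduced the representation \eqref{L0} in this
context, and conjectured that it holds whenever $\Phi(X)$ is non-trivial.
Koldobsky \cite{K09} proved this, and our Lemma \ref{strict} adds the lower
bound for $\mu$ to his theorem. Using the second derivative test for
negative exponents (\cite{K98}, \cite[Theorem 4.19]{K05}), he deduced that
the analogues of (K1)--(K3) make $\Phi(X)$ trivial when $n\ge4$
\cite[Corollary 2]{K09}. That argument cannot reach $n=3$, where embedding
in $L_0$ is automatic. We do not treat negative exponents here, nor do we
obtain a criterion that is necessary and sufficient for all gauges.

\section{Proof of the averaged test}

We write $|x|$ for the Euclidean norm and
$\hat F(y)=\int F(x)e^{-i(x,y)}dx$. In estimates, $c$ and $C$ denote
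positive constants which may change from line to line.

\medskip\noindent\textbf{Remarks.}
(i) At most one finite even signed measure satisfies \eqref{L0}. Indeed,
let $\psi\in C_c^\infty(\R^n\setminus\{0\})$ be even. The Fourier transform
of $\ln|t|$ equals $-\pi/|s|$ away from zero. As in the proof of
\cite[Theorem 3.1]{KKYY}, it follows that
$$\int_{\R^n}\ln\|x\|\,\hat\psi(x)\,dx
=-c_n\int_\Omega\Big(\int_0^\infty\psi(s\xi)\frac{ds}s\Big)d\mu(\xi),
\qquad c_n>0.$$
The inner integral can be any smooth even function on $\Omega$.

(ii) For $a\in\R$ and $b>0$, Jensen's formula gives
$$\frac1{2\pi}\int_0^{2\pi}\ln|a+b\cos\alpha|\,d\alpha
=\ln\frac b2+\operatorname{arcosh}\max\Big(1,\frac{|a|}b\Big).$$
Take $a=t\xi_1$, $b=|\xi'|$ and integrate with respect to $\mu$. We see
that \eqref{L0} implies \eqref{circle} if $\mu$ is positive (it then has no
atoms at $\pm e_1$, since $\ln\|e_2\|$ is finite), and also if $\mu$ is a
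signed measure with bounded density.

\begin{proof}[Proof of Theorem \ref{test}]
By Lemma \ref{strict} below, \eqref{L0} holds with $d\mu\ge c\,d\xi$. For
$|t|\le1$ the set $\{\xi\in\Omega:|\xi'|\le|t\xi_1|/2\}$ has area at least
$ct^2$, and on it the integrand in \eqref{circle} is at least
$\operatorname{arcosh}2$. Hence $\Lambda(t)\ge ct^2$.

If the gauge is a norm, then $D_t\ge0$, and the inequality $\ln s\le s-1$
gives
$$2ct^2\le\Lambda(t)+\Lambda(-t)\le\int_S\frac{D_t(\theta)}{\|\theta\|}\,
d\theta\le C\int_SD_t(\theta)\,d\theta .$$
This is incompatible with \eqref{flat}.
\end{proof}

\begin{lemma}\label{strict}
Let $X=(\R^n,\|\cdot\|)$ and suppose that $\Phi(X)$ is non-trivial. Then
$X$ embeds strictly in $L_0$. Moreover, $\Phi(X)$ contains a decreasing
function $g$ with $g(0)=1$ and $g(\infty)=0$.
\end{lemma}

We deduce this from the following lemma, whose signed case is needed later.

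\begin{lemma}\label{direction}
Let $\nu$ be a finite even signed measure on $\R^n$ with $\nu(\R^n)=1$,
$\nu(\{0\})=0$ and $\hat\nu(x)=f(\|x\|)$. Let $\mu$ be the image of $\nu$
under the map $y\mapsto y/|y|$. Suppose that either $\nu\ge0$, or the image
of $|\nu|$ has a bounded density. Then $\nu(x^\perp)=0$ for every $x\ne0$,
and $\mu$ satisfies \eqref{L0}.
\end{lemma}

\begin{proof}
The image of $\nu$ under $y\mapsto(x,y)$ has Fourier transform
$f(|s|\,\|x\|)$. It is therefore the dilation by $\|x\|$ of a measure
$\nu_1$ of total mass one which does not depend on $x$. In particular,
$\nu(x^\perp)=\nu_1(\{0\})$ for all $x\neq0$. Averaging over $x\in\Omega$
shows that this number equals $\nu(\{0\})=0$.

Let $L_N(r)=\max(-N,\min(N,\ln r))$. For $x\in\Omega$ put
$$I_N(x)=\int_{\R^n}\big(L_N(|(x,y)|)-L_N(|y|)\big)\,d\nu(y).$$
For $x,z\in\Omega$, bounded convergence gives, as $N\to\infty$,
$$I_N(x)-I_N(z)=\int_\R\big(L_N(\|x\||s|)-L_N(\|z\||s|)\big)\,d\nu_1(s)
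\to\ln\|x\|-\ln\|z\|.$$
The integrand in $I_N(x)$ is non-positive and decreases to
$\ln|(x,y/|y|)|$. Hence $I_N(x)\to\int\ln|(x,\xi)|\,d\mu(\xi)$, by monotone
convergence in the first case and by dominated convergence in the second.
By Fubini's theorem this limit is finite for almost every $x$. The last
display then shows that it is finite for all $x$ and differs from
$\ln\|x\|$ by a constant. Homogeneity extends \eqref{L0} from $\Omega$ to
all $x\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict}]
Take a non-constant $f\in\Phi(X)$ with $f(0)=1$, and a random vector $Y$
with characteristic function $f(\|x\|)$. Then $a=\mathbb P(Y=0)<1$.
Conditioning on $Y\ne0$ replaces $f$ by $(f-a)/(1-a)$, so we may assume
that $a=0$. By Lemma \ref{direction}, the law of $Y$ gives no mass to
proper subspaces. Hence independent copies $Y_1,\dots,Y_n$ of $Y$ are
almost surely linearly independent.

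Let $Z=\sum_{i=1}^n\gamma_iY_i$, where the $\gamma_i$ are standard Gaussian
variables, independent of each other and of the $Y_i$. With $\nu_1$ as in
the preceding proof, $Z$ has characteristic function $g(\|x\|)$, where
$$g(r)=\Big(\int_\R e^{-r^2s^2/2}\,d\nu_1(s)\Big)^n$$
decreases from 1 to 0. Conditionally on the $Y_i$, the vector $Z$ is a
non-degenerate centered Gaussian vector. For some $N$, with positive
probability all eigenvalues of its covariance lie in $[1/N,N]$. So $Z$ has
a density which is at least $c\exp(-N|z|^2/2)$, and the density of $Z/|Z|$
is bounded below by a positive constant. Now apply Lemma \ref{direction}
to the law of $Z$.
\end{proof}

\noindent\textbf{Remark.} The order $t^2$ in Theorem \ref{test} is optimal,
since $\Lambda(t)=\pi\ln(1+t^2)$ for the Euclidean norm. In the plane the
circle $S$ reduces to two points, and the kernel in \eqref{circle} becomes
$\ln|1-t^2\xi_1^2/\xi_2^2|$, which changes sign. This is why the proof says
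nothing about two-dimensional normed spaces, all of which embed in $L_1$.

\section{Proof of the converse}

Fix a smooth non-increasing function $\phi_0$ on $[0,\infty)$ which has
compact support and equals 1 near zero. Fix also a smooth probability
density $\kappa$ with support in $(1,2)$. The function
$\phi(r)=\int\phi_0(r/\rho)\kappa(\rho)\,d\rho$ has the same properties as
$\phi_0$. For $\xi\in\Omega$ and $v\in\R$ put
$$F(x)=\phi(\|x\|),\qquad \Psi_\xi(v)=e^{nv}\hat F(e^v\xi).$$
The function $\Psi$ is real and jointly continuous. In the next two remarks
we assume that
\begin{equation}\label{standing}
\sup_{\xi,v}|\Psi_\xi(v)|<\infty,\qquad
\sup_\xi\int_\R|\Psi_\xi(v)|\,dv<\infty .
\end{equation}

\medskip\noindent\textbf{Remarks.}
(iii) By integration in polar coordinates, $\hat F$ is integrable, and
Lemma \ref{direction} applies to $d\nu=(2\pi)^{-n}\hat F\,dy$. So
\eqref{L0} holds for the signed measure
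$$d\mu=(2\pi)^{-n}m(\xi)\,d\xi,\qquad m(\xi)=\int_\R\Psi_\xi(v)\,dv .$$
By Remark (i), $X$ embeds strictly in $L_0$ if and only if $m\ge c>0$
almost everywhere.

(iv) For a probability measure $w$ on $\R$, let
$f_w(r)=\int\phi(re^v)\,dw(v)$. This function is continuous, $f_w(0)=1$ and
$f_w(\infty)=0$. The function $f_w(\|x\|)$ is the inverse Fourier transform
of the integrable function $\int e^{-nv}\hat F(e^{-v}y)\,dw(v)$. At
$y=e^s\xi$ the latter equals $e^{-ns}(\Psi_\xi*w)(s)$, and it is continuous
outside the origin. By Bochner's theorem,
\begin{equation}\label{criterion}
f_w\in\Phi(X)\quad\Longleftrightarrow\quad
(\Psi_\xi*w)(s)\ge0\ \text{ for all }\xi\in\Omega,\ s\in\R .
\end{equation}

\begin{proof}[Proof of Theorem \ref{converse}]
By Lemma \ref{envelope} below, $|\Psi_\xi|\le E$ for all $\xi$, where
$$E(v)=Ce^{nv}\quad(v\le0),\qquad E(v)=C\omega(e^{-v})\quad(v>0).$$
The Dini condition means that $E$ is integrable. So \eqref{standing} holds
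and $m$ is continuous.

(a) One implication is Lemma \ref{strict}. Conversely, if $X$ embeds
strictly in $L_0$, then $m\ge c>0$ everywhere by Remark (iii).
Lemma \ref{weight} below gives a measure $w$ with $\Psi_\xi*w\ge0$ for all
$\xi$. By \eqref{criterion}, the non-constant function $f_w$ belongs to
$\Phi(X)$.

(b) If a basis with the stated property exists, then \eqref{flat} holds,
because the norm is $C^2$. So $\Phi(X)$ is trivial by Theorem \ref{test}.

Suppose that there is no such basis. By Remark (ii), formula \eqref{circle}
holds with $d\mu=(2\pi)^{-3}m\,d\xi$. As $t\to0$, its non-negative kernel
concentrates at $\pm e_1$. The integral of this kernel over $\Omega$ is
$2\pi\ln(1+t^2)$, as one sees by applying \eqref{circle} to the Euclidean
norm. Hence $m(e_1)$ is a positive multiple of
$$\Lambda''(0)=\int_S\partial_1^2\ln\|\theta\|\,d\theta ,$$
which is positive by Lemma \ref{wirtinger} below. The same argument works
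in every orthonormal basis. Thus $m>0$ on $\Omega$, and (a) applies.

(c) Suppose that $\Phi(X)$ is non-trivial, so that $m\ge c>0$. Now $E$
decays exponentially at both ends, and the functions
$m_p(\xi)=\int e^{pv}\Psi_\xi(v)\,dv$ converge to $m$ uniformly as $p\to0$.
Fix $p\in(0,\min(\alpha,1))$ with $m_p>0$. Integrate the identity
$$1-\phi(s\|x\|)=(2\pi)^{-n}\int_{\R^n}\big(1-\cos s(x,y)\big)\hat F(y)\,dy$$
against $s^{-1-p}ds$ over $(0,\infty)$. Since $|y|^p\hat F(y)$ is
integrable, Fubini's theorem gives
$$\|x\|^p=C\int_{\R^n}|(x,y)|^p\hat F(y)\,dy
=C\int_\Omega|(x,\xi)|^pm_p(\xi)\,d\xi .$$
So $X$ embeds in $L_p$. The opposite implication holds for all gauges.
\end{proof}

\begin{lemma}\label{envelope}
Let the gauge be of class $C^{n-1,\omega}$, where $\omega$ is any modulus.
Then $|\Psi_\xi(v)|\le C\min(e^{nv},\omega(e^{-v}))$ for all $\xi$ and $v$.
\end{lemma}

\begin{proof}
The first bound holds because $\hat F$ is bounded. Let $B(t)$ be the
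integral of $\phi_0(\|x\|)$ over the hyperplane $(x,\xi)=t$, and let
$b=B^{(n-1)}$. Then $b$ has compact support, and
$|b(t)-b(0)|\le C\omega(|t|)$ uniformly in $\xi$. Let $K$ be the Fourier
transform of $\rho\kappa(\rho)$. It is a rapidly decreasing function with
integral zero. For $\tau>0$,
\begin{align*}
\tau^n\hat F(\tau\xi)
&=\int(\rho\tau)^n\hat B(\rho\tau)\kappa(\rho)\,d\rho
=i^{1-n}\tau\int\hat b(\rho\tau)\rho\kappa(\rho)\,d\rho\\
&=i^{1-n}\int_\R\big(b(s/\tau)-b(0)\big)K(s)\,ds .
\end{align*}
By concavity, $\omega(|s|/\tau)\le(1+|s|)\,\omega(1/\tau)$, and the second
bound follows.
\end{proof}

\begin{lemma}\label{weight}
Let $E\ge0$ be integrable on $\R$, and let $a>0$. There is a probability
density $w$ such that $\Psi*w>0$ for every real function $\Psi$ with
$|\Psi|\le E$ and $\int\Psi\ge a$.
\end{lemma}

\begin{proof}
Choose $N$ so that $T=E\cdot1_{\{|v|>N\}}$ has integral at most $a/8$. Then
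choose $\delta>0$ so that $(e^{\delta N}-1)\int E\le a/8$. Put
$$w_0(v)=e^{-\delta|v|},\qquad w=w_0+\sum_{j=1}^\infty(4T/a)^{*j}*w_0 .$$
The series converges uniformly and in $L_1$, and
$T*w=a(w-w_0)/4\le aw/4$. Since $w$ is a positive mixture of translates of
$w_0$, we have $e^{-\delta|v|}\le w(s-v)/w(s)\le e^{\delta|v|}$. Therefore
\begin{align*}
(\Psi*w)(s)&\ge w(s)\Big(\int_{-N}^N\Psi-(e^{\delta N}-1)\int E\Big)-(T*w)(s)\\
&\ge\Big(\frac{7a}8-\frac a8-\frac a4\Big)w(s)>0 .
\end{align*}
It remains to normalize $w$.
\end{proof}

The inequality in the last lemma is an infinitesimal form of Brunn's
theorem, which is used in \cite{KKYY} to embed three-dimensional spaces in
$L_0$. We need the case of equality. As is customary for planar
inequalities of this kind, we reduce the matter to Wirtinger's inequality.

\begin{lemma}\label{wirtinger}
For every $C^2$ norm on $\R^3$ we have
$\int_S\partial_1^2\ln\|\theta\|\,d\theta\ge0$. If equality holds, there is
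a vector $e$ outside the plane $x_1=0$ such that the second derivative of
the norm in the direction $e$ vanishes on $S$.
\end{lemma}

\begin{proof}
Parametrize $\theta\in S$ by the angle, and let a dot denote
differentiation with respect to the angle. Let $Q$ be the Hessian of the
norm at $\theta$, and put $h=\|\theta\|$, $u=\partial_1\|\theta\|$,
$q=Q(e_1,e_1)$. By homogeneity,
$$Q(\theta,\cdot)=0,\qquad Q(e_1,\dot\theta)=\dot u,\qquad
Q(\dot\theta,\dot\theta)=\ddot h+h .$$
The function $-u/h^2$ is odd on $S$, so it has an odd primitive $\psi$. Put
$z=h\psi$ and $V=e_1-z\dot\theta$. Integration by parts gives
\begin{align*}
\int_S\frac{Q(V,V)}h&=\int_S\Big(\frac qh-\frac{2u^2}{h^2}
+\psi^2h(\ddot h+h)\Big),\\
\int_S(\dot z^2-z^2)&=\int_S\Big(\frac{u^2}{h^2}-\psi^2h(\ddot h+h)\Big).
\end{align*}
The sum of these two integrals is
$\int_S(q/h-u^2/h^2)=\int_S\partial_1^2\ln\|\theta\|\,d\theta$. The first
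is non-negative by convexity. The second is non-negative by Wirtinger's
inequality, since $z$ is odd.

If both vanish, then $Q(V,V)=0$ on $S$, and $z=(a,\dot\theta)$ for a fixed
vector $a$ in the plane $x_1=0$. In this case $V=e_1-a+(a,\theta)\theta$,
so we can take $e=e_1-a$.
\end{proof}

\section{A counterexample to the conjecture of Misiewicz}

We perturb the Euclidean norm by a sequence of thin ridges. The $k$-th
ridge makes $\Psi_\xi(v)$ negative near $v=k$ for one direction
$\xi=\xi_k$. By \eqref{criterion}, this forces $w$ to have a heavy tail.

\begin{proof}[Proof of Theorem \ref{example}]
\emph{The gauge.} Put $\delta_j=e^{-j}$ and $\epsilon_j=\omega(\delta_j)$.
Let $R_j$ be the rotation through the angle $1/j$ in the
$(x_1,x_2)$-plane, and let $\xi_j=R_je_1$. For $k\ne j$, the angle between
$\xi_j$ and $\xi_k$ is at least $2\alpha_j$, where $\alpha_j=1/(2j(j+1))$.

Let $\zeta(x)\ge0$ be a smooth function of the ratio
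$(x_1^2+x_2^2)/|x|^2$ which vanishes when the ratio is at most $1/4$ and
equals 1 when the ratio is 1. Let $\beta$ be a smooth even function with
support in $[-1,1]$ such that $\hat\beta\ge0$ and $\hat\beta(0)>0$. For a
large integer $j_0$ define
$$\|x\|=|x|\Big(1+\sum_{j\ge j_0}h_j(x)\Big),\qquad
h_j(x)=\epsilon_j\delta_j^{n-1}\zeta(x)\,
\beta\Big(\frac{(x,\xi_j)}{\delta_j|x|}\Big).$$

On the support of $h_j$, the projection of $x$ to the $(x_1,x_2)$-plane
makes an angle $O(\delta_j)$ with the line orthogonal to $\xi_j$. Since
$\delta_j=o(\alpha_j)$, the supports are pairwise disjoint in
$\R^n\setminus\{0\}$ when $j_0$ is large.

On compact subsets of $\R^n\setminus\{0\}$, the derivatives of $h_j$ of
order $l$ are $O(\epsilon_j\delta_j^{n-1-l})$. So the series converges in
$C^{n-1}$, and its sum is $O(\epsilon_{j_0})$ in $C^{n-1}$. For large $j_0$
we therefore get a gauge. If $n\ge3$, it is $C^2$-close to $|x|$, so it is
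a norm whose sphere has positive curvature. The derivatives of $h_j$ of
order $n-1$ have modulus of continuity at most
$C\epsilon_j\min(1,t/\delta_j)\le C\omega(t)$. Two points meet at most two
of the supports, so the gauge is of class $C^{n-1,\omega}$.

\smallskip
\emph{The Fourier transform.} Since the supports are disjoint,
$$F=\phi(|x|)+\sum_{j\ge j_0}F_j,\qquad
F_j(x)=\phi\big(|x|(1+h_j(x))\big)-\phi(|x|).$$
Write accordingly $\Psi_\xi=\Psi^0+\sum_j\Psi^j_\xi$. For
$(s,x')\in\R\times\R^{n-1}$, put $z=(\delta_js,x')$ and
$G_j(s,x')=\epsilon_j^{-1}\delta_j^{1-n}F_j(R_jz)$. Then
$$G_j(s,x')=|z|\,\zeta(z)\,\beta(s/|z|)\int_0^1
\phi'\Big(|z|\big(1+\sigma\epsilon_j\delta_j^{n-1}\zeta(z)\beta(s/|z|)\big)
\Big)\,d\sigma .$$
On the support of $G_j$, the quantity $|z|$ stays in a fixed compact subset
of $(0,\infty)$, and $|s|\le|z|$. So the $G_j$ are supported in a common
compact set, and their derivatives of each order are bounded uniformly in
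$j$. They converge uniformly to
$$G(s,x')=|x'|\,\zeta(0,x')\,\beta(s/|x'|)\,\phi'(|x'|).$$
In particular, $|\hat G_j(y)|\le C(1+|y|)^{-n-1}$, and $\hat G_j\to\hat G$
uniformly. With $\eta=R_j^{-1}\xi$ we have
\begin{equation}\label{piece}
\Psi^j_\xi(v)=\epsilon_je^{n(v-j)}\,\hat G_j(e^{v-j}\eta_1,e^v\eta').
\end{equation}

Let $E_0(v)=e^{nv}(1+e^v)^{-n-1}$. This function is bounded and integrable,
and $|\Psi^0|\le CE_0$. By \eqref{piece}, for all $\xi$,
\begin{equation}\label{near}
|\Psi^j_\xi(v)|\le C\epsilon_jE_0(v-j).
\end{equation}
If the lines through $\xi$ and $\xi_j$ make an angle at least $\alpha_j$,
then $|\eta'|\ge\alpha_j/2$, and \eqref{piece} also gives
\begin{equation}\label{far}
|\Psi^j_\xi(v)|\le Ce^{-nj}\alpha_j^{-n-1}E_0(v).
\end{equation}
The constants do not depend on $j$ or $j_0$, and the coefficients in
\eqref{far} are summable. For a given $\xi$, the condition on the angle
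fails for at most one $j$. Hence \eqref{standing} holds, and
$$\sup_\xi\int_\R|\Psi_\xi-\Psi^0|\,dv\to0\qquad\text{as }j_0\to\infty .$$
Since $\int\Psi^0=(2\pi)^n/|\Omega|$, we can fix $j_0$ so that $m\ge c>0$.
By Remark (iii), $X$ embeds strictly in $L_0$. The ``if'' parts of (a) and
(b) now follow from Theorem \ref{converse}.

\smallskip
\emph{The ``only if'' parts.} For $\xi=\xi_k$, $k\ge j_0$, estimate
\eqref{far} applies to all $j\ne k$. Therefore
\begin{equation}\label{dip}
\Psi_{\xi_k}(v)\le CE_0(v)-\epsilon_k\chi_k(v-k),\qquad
\chi_k(v)=-e^{nv}\hat G_k(e^v,0).
\end{equation}
We have $|\chi_k|\le CE_0$, and $E_0$ vanishes at $\pm\infty$. So the
$\chi_k$ converge uniformly on $\R$ to
$$\chi(v)=-e^{nv}\hat G(e^v,0)=e^{nv}\int_{\R^{n-1}}
|x'|^2\zeta(0,x')\,|\phi'(|x'|)|\,\hat\beta(e^v|x'|)\,dx' .$$
This function is non-negative and not identically zero.

Suppose that $g\in\Phi(X)$ decreases from 1 to 0. Define a probability
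measure $w$ by $w((-\infty,v))=g(e^{-v})$. By Fubini's theorem,
$$f_w(r)=\int_0^\infty g(r/\rho)\,|\phi'(\rho)|\,d\rho ,$$
so $f_w\in\Phi(X)$. Now \eqref{criterion} and \eqref{dip} give
$\epsilon_k(\chi_k*w)(s)\le C(E_0*w)(s+k)$ for all $s$. The function
$\chi*w$ is continuous, non-negative and not identically zero. Hence there
is an interval $I$, of length at most 1, on which $\chi_k*w\ge c>0$ for all
large $k$. For these $k$,
\begin{equation}\label{tail}
\omega(e^{-k})\le C(E_0*w)(s+k),\qquad s\in I .
\end{equation}

If $\Phi(X)$ is non-trivial, such a $g$ exists by Lemma \ref{strict}.
Integrate \eqref{tail} over $I$ and sum over $k$. Since $E_0*w$ is
integrable, we get $\sum\omega(e^{-k})<\infty$, which is the Dini
condition.

If $X$ embeds in $L_p$ with $0<p\le2$, take $g(r)=\exp(-r^p)$. Then
$w([v,\infty))\le e^{-pv}$, so $\int e^{pv/2}dw(v)<\infty$. As
$E_0(v)\le e^{-pv/2}$ on $\R$, we obtain $(E_0*w)(s)\le Ce^{-ps/2}$. By
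\eqref{tail} and the monotonicity of $\omega$, it follows that
$\omega(t)=O(t^{p/2})$.
\end{proof}

\section{The pointwise test}

Let $n=3$ and $0<p<1$. Call a function $P$ \emph{admissible} if it has the
following properties: it is of the form of the right-hand side of
\eqref{Lp}; it is even in $x_1$; it is positive and $C^\infty$ outside the
origin; and the Hessian of $P^{1/p}$ at each $x\in\Omega$ is positive
definite on $x^\perp$. Then $P^{1/p}$ is a norm. For a smooth even function
$b$ on $S$, put
$$Jb(y')=\int_S|(\theta,y')|^{-p}\,b(\theta)\,d\theta,\qquad
y'\in\R^2\setminus\{0\}.$$

\begin{proof}[Proof of Theorem \ref{pointwise}]
(a) Since $L_q$ embeds in $L_1$ for $1\le q\le2$ \cite{BDK}, it suffices to
exclude \eqref{Lp} with exponent 1. If that representation holds, then for
$t>0$
$$D_t(\theta)=2\int_\Omega\big(t|\xi_1|-|(\theta,\xi)|\big)_+\,d\mu(\xi).$$
Since $\|e_1\|>0$, the set $\{|\xi_1|\ge\delta\}$ has $\mu$-measure $a>0$
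for some $\delta>0$. To each $\xi$ in this set assign, measurably, a point
$\theta(\xi)\in S$ orthogonal to $\xi$. Repeated bisection gives nested
closed arcs $I_k\subset S$ of length $2\pi2^{-k}$ with
$\mu\{\xi:\theta(\xi)\in I_k\}\ge a2^{-k}$. Let $\theta_0$ be their common
point. If $\theta(\xi)\in I_k$, then $|(\theta_0,\xi)|\le2\pi2^{-k}$. So
for $t=4\pi2^{-k}/\delta$ we have $D_t(\theta_0)\ge4\pi a4^{-k}=ct^2$,
contrary to the assumption.

(b) Take non-zero smooth even functions $\beta_k\ge0$ on $S$, $k\ge1$, with
pairwise disjoint supports. Put $b_0=p$ and $b_k=2^{-k}+N_k\beta_k$. Since
$J\beta_k\ge\int_S\beta_k>0$ on the unit circle, we can choose the numbers
$N_k>0$ successively so that $Jb_k>Jb_{k-1}$.

The function $P_0=|x|^p$ is admissible, and $\partial_1^2P_0=b_0$ on $S$.
Lemma \ref{step} below yields admissible functions $P_k$ such that
$\partial_1^2P_k=b_k$ on $S$, $0\le P_k-P_{k-1}\le2^{-k}$ on $\Omega$, and
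$$\sup_{t\in\R}|\partial_1^2(P_k-P_{k-1})(\theta+te_1)|
\le b_k(\theta)+b_{k-1}(\theta)+2^{-k},\qquad\theta\in S .$$
The $P_k$ converge locally uniformly to a function $P\ge P_0$, and
$P^{1/p}$ is a norm. The measures representing the $P_k$ have bounded
masses, as one sees by integrating over $\Omega$. Passing to a weak limit,
we find that this norm satisfies \eqref{Lp}.

Fix $\theta\in S$. At most one of the numbers $\beta_k(\theta)$ is
non-zero, so $\sum b_k(\theta)<\infty$. Hence the second derivatives of the
even functions $t\mapsto P_k(\theta+te_1)$ converge uniformly on $\R$.
Therefore $t\mapsto P(\theta+te_1)$ is an even positive $C^2$ function,
and its second derivative at zero is $\lim b_k(\theta)=0$. The same is then
true of $P^{1/p}$, and (K1) follows by homogeneity.
\end{proof}

\begin{lemma}\label{step}
Let $P$ be admissible, and let $b$ be the restriction of $\partial_1^2P$ to
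$S$. Let $\tilde b>0$ be a smooth even function on $S$ with
$J\tilde b>Jb$, and put $d=\tilde b-b$. For every $\epsilon>0$ there is a
function $U$ such that $P+U$ is admissible, $0\le U\le\epsilon$ on
$\Omega$, $\partial_1^2U=d$ on $S$, and
$$|\partial_1^2U(\theta+te_1)|\le|d(\theta)|+\epsilon\qquad
\text{for all }\theta\in S,\ t\in\R .$$
\end{lemma}

\begin{proof}
Extend $d$ to $\R^2\setminus\{0\}$ as a homogeneous function of degree
$p-2$. It is locally integrable. Integration in polar coordinates gives
$\hat d=\Gamma(p)\cos(\pi p/2)\,Jd$. So $\hat d$ is positive, smooth outside
the origin and homogeneous of degree $-p$. Let $\rho$ be a smooth even
probability density with compact support in $\R\setminus\{0\}$, and put
$$k(y)=\frac{\hat d(y')}{(2\pi)^2y_1^2|y'|}\,\rho\Big(\frac{y_1}{|y'|}\Big),
\qquad W(x)=\int_{\R^3}\big(1-\cos(x,y)\big)k(y)\,dy .$$
The function $k\ge0$ is smooth outside the origin and homogeneous of degree
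$-3-p$. Thus $W(x)=C\int_\Omega|(x,\xi)|^pk(\xi)\,d\xi$, and $W$ is even in
$x_1$ and smooth outside the origin. For even
$\psi\in C_c^\infty(\R^2\setminus\{0\})$,
$$\int_{\R^2}\big(W(t,x')-W(0,x')\big)\psi(x')\,dx'
=\int_{\R^3}(1-\cos ty_1)\hat\psi(y')k(y)\,dy .$$
Divide by $t^2/2$ and let $t\to0$. Since
$\int y_1^2k(y)\,dy_1=(2\pi)^{-2}\hat d(y')$, dominated convergence gives
$\partial_1^2W(0,x')=d(x')$.

For a large number $A$ define
$$U(x)=\frac1{\ln A}\int_A^{A^2}a^{-2}\,W(ax_1,x')\,\frac{da}a .$$
Then $U$ is also of the form \eqref{Lp}, even in $x_1$ and smooth outside
the origin, and $\partial_1^2U=d$ on $S$. The derivatives of $W$ of order
$l$ are $O(|x|^{p-l})$, and $1\le|(ax_1,x')|\le a$ for $x\in\Omega$. Hence
$U$ and all its partial derivatives of order at most two, except
$\partial_1^2U$, are $O(1/A)$ on $\Omega$. The remaining derivative is
\begin{equation}\label{U11}
\partial_1^2U(x)=\frac1{\ln A}\int_A^{A^2}(\partial_1^2W)(ax_1,x')\,
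\frac{da}a .
\end{equation}
For $\theta\in S$, the value $\partial_1^2W(\theta+se_1)$ is
$d(\theta)+O(|s|)$ when $|s|\le1$, and $O(|s|^{p-2})$ when $|s|>1$. Both
error terms are integrable against $ds/|s|$. Splitting the integral
\eqref{U11} at $a=1/|t|$, we get, uniformly in $t$ and $\theta$,
\begin{equation}\label{interp}
\partial_1^2U(\theta+te_1)=\lambda(t)d(\theta)+O(1/\ln A),\qquad
0\le\lambda(t)\le1 .
\end{equation}
This gives the required estimates when $A$ is large.

It remains to check the Hessian of $(P+U)^{1/p}$ at $x\in\Omega$. Below,
$o(1)$ refers to $A\to\infty$ and is uniform in $x$. If $|x_1|\ge1/A$, the
integrand in \eqref{U11} is $O(|ax_1|^{p-2})$, so
$\partial_1^2U(x)=O(1/\ln A)$. The Hessian then differs from that of
$P^{1/p}$ by $o(1)$.

If $|x_1|<1/A$, let $\theta=(0,x')/|x'|$, so that $x-\theta=o(1)$. By
\eqref{interp} and homogeneity, the Hessian differs by $o(1)$ from the
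following matrix: the Hessian of $P^{1/p}$ at $\theta$, with its
$(1,1)$-entry $p^{-1}P^{1/p-1}b$ replaced by
$p^{-1}P^{1/p-1}((1-\lambda)b+\lambda\tilde b)$ for some $\lambda\in[0,1]$.
The other entries of the first row vanish, because $P$ is even in $x_1$.
Since $b$ and $\tilde b$ are positive, these matrices are positive definite
on $\theta^\perp$, uniformly in $\theta$ and $\lambda$. So $P+U$ is
admissible for large $A$.
\end{proof}

\section{Application to Orlicz spaces}

Let $M$ be an Orlicz function, that is, a non-negative convex function on
$[0,\infty)$ which vanishes exactly at zero. The space $\ell_M^n$ has the
unit ball $\{x:\sum M(|x_k|)\le1\}$. Koldobsky \cite[Theorem 2]{K97} proved
that $\ell_M^3$ embeds in no $L_p$, $0<p\le2$, if $M\in C^2$ and
$M'(0)=M''(0)=0$. Under the same assumptions he showed in \cite{K09} that
$\Phi(\ell_M^4)$ is trivial.

\begin{theorem}\label{orlicz}
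If $\liminf_{t\to0}M(t)/t^2=0$ and $n\ge3$, then $\Phi(\ell_M^n)$ is
trivial. In particular, $\ell_M^n$ embeds in no $L_p$ with $0<p\le2$.
\end{theorem}

\begin{proof}
Positive definiteness passes to subspaces, so let $n=3$. Suppose that
$x_1=0$ and $\|x\|=1$. For $t>0$ put $r=1+M(t)$. By convexity,
$$M(t/r)+M(|x_2|/r)+M(|x_3|/r)\le\frac{M(t)+1}r=1,$$
so $\|x+te_1\|\le1+M(t)$. With $a=\min_S\|\theta\|$, this gives
$\Lambda(t)\le2\pi M(t/a)$. Hence the estimate $\Lambda(t)\ge ct^2$ of
Theorem \ref{test} fails for every $c>0$.
\end{proof}

For instance, let $M$ be the piecewise linear function which agrees with
$t^3$ at the points $t_k$, where $t_1=1/2$ and $t_{k+1}=t_k^3$, and is
linear on $[t_2,\infty)$. Theorem \ref{orlicz} applies to it, although $M$
is not differentiable and $\limsup_{t\to0}M(t)/t^2=\infty$.

\end{document}
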